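\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nb}{\operatorname{nb}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[The genus of strong L-spaces]{Perfect matchings in Heegaard diagrams and the genus of strong L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

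\begin{abstract}
We show that a Heegaard diagram of a hyperbolic rational homology sphere with the least possible number of generators has genus at least linear in the volume. More precisely, if the genus is $g$, then the manifold is a Dehn filling of one of finitely many manifolds, each with at most $2g$ boundary tori and simplicial volume at most $24(g-1)$. We use this to answer a question of Greene and Levine: the least genus of a strong Heegaard diagram of a strong L-space can exceed its Heegaard genus by an arbitrary amount, even when the latter is two. Finally, we determine this least genus up to a factor of two for the branched double covers of all highly twisted alternating links built on a right-angled ideal polyhedron.
\end{abstract}

\maketitle

\section{Introduction}

Given a Heegaard diagram $H$ of a rational homology sphere $Y$, let $G(H)$ be the bipartite graph with a vertex for each curve and an edge for each crossing. The perfect matchings of $G(H)$ generate the Heegaard Floer complex of $H$, and there are always at least $|H_1(Y)|$ of them. Ozsv\'ath and Szab\'o \cite{OS} call their least number, over all diagrams of $Y$, the \emph{simultaneous trajectory number}. We will call a diagram \emph{optimal} if it attains this minimum.

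Following Levine and Lewallen \cite{LL}, a diagram with exactly $|H_1(Y)|$ generators is \emph{strong}, and in this case $Y$ is a \emph{strong L-space}. The basic examples are due to Greene \cite{Greene}, who used Kauffman states to show that the branched double cover of a non-split alternating link is a strong L-space. We define the \emph{strong genus} $\sg(Y)$ as the least genus of a strong diagram of $Y$.
\bigskip

Greene and Levine \cite{GL} studied strong diagrams through the matching theory of $G(H)$. They classified the strong L-spaces with $\sg(Y)\le 2$, and none of these is hyperbolic; related results in genus at most three were obtained by Usui \cite{Usui}. Thus the strong genus can be larger than the Heegaard genus. A computer search by Dunfield, reported in \cite[Ex.~5.13]{GL}, found $316$ hyperbolic strong L-spaces of Heegaard genus at most three, but only produced strong diagrams of genus between four and seven for them.

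Greene and Levine asked whether the difference between the two genera can be arbitrarily large \cite[Question~5.14]{GL}. To our knowledge, the only previous lower bounds on the strong genus are the Heegaard genus itself and those coming from the low genus classifications. The aim of this paper is to answer their question, by bounding the genus of any optimal diagram from below in terms of hyperbolic geometry.
\bigskip

One difficulty is that the genus of a strong diagram does not bound its number of crossings, as lens spaces already show. Most faces of a diagram with many crossings are rectangles. We first prove (Lemma~\ref{lem:rectangle}) that in an optimal diagram no generator can use two corners of a rectangle with sides on four different curves. By Hall's theorem such a rectangle then gives rise to a torus in $Y$, and if $Y$ is hyperbolic one side of this torus can be discarded. What remains (Proposition~\ref{prop:heavy}) has size linear in the genus.

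This leads to our main result. Here $\|N\|$ is the simplicial volume, and $v_3\approx 1.0149$ is the volume of the regular ideal tetrahedron.

\begin{theorem}[Filling]\label{thm:intro}
For each $g\ge2$ there is a finite set $\cN_g$ of compact orientable $3$-manifolds with the following properties. Each $N\in\cN_g$ is bounded by at most $2g$ tori and has $\|N\|\le 24(g-1)$. Each hyperbolic rational homology sphere $Y$ with an optimal diagram of genus at most $g$ is a Dehn filling of some $N\in\cN_g$. In particular,
$$\vol(Y)\le 24\,v_3\,(g-1).$$
\end{theorem}

The theorem applies to strong diagrams and, more generally, to any diagram on which the differential of $\widehat{CF}$ vanishes. The volume bound should be compared with those of Cooper \cite{Cooper} and of Delzant and Potyagailo \cite{DP}, in terms of presentations of the fundamental group, and with Lackenby's bound \cite{Lackenby} in terms of the twist number of a link diagram. As in the last two works, the point is that some parts of the input can be arbitrarily long and still contribute a bounded amount.
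\bigskip

We then use the bound on the number of tori to count short geodesics (Theorem~\ref{thm:short}), and turn to alternating links. For the highly twisted ones built on a right-angled ideal polyhedron with $n$ vertices, we show that the strong genus of the branched double cover lies between $n/2$ and $n$ (Theorem~\ref{thm:polyhedral}). The case of antiprisms answers Greene and Levine's question.

\begin{theorem}\label{thm:gap}
Fix $m\ge3$. For all sufficiently large $k$, the branched double cover $Y$ of the closure of the $3$-braid $(\sigma_1^{k}\sigma_2^{-k})^m$ is a hyperbolic strong L-space of Heegaard genus two, and
$$m\le \sg(Y)\le 2m.$$
\end{theorem}

The main question of \cite{GL}, whether every strong L-space is the branched double cover of an alternating link, is not settled here.

\section{Heegaard diagrams and perfect matchings}\label{sec:diagrams}

Throughout, $Y$ is a closed, connected, oriented rational homology sphere. A Heegaard diagram $H=(\Sigma,A,B)$ of genus $g$ consists of a surface $\Sigma$ splitting $Y$ into handlebodies $V_A$ and $V_B$, together with two transverse sets $A$ and $B$ of $g$ disjoint curves each. The curves in $A$ bound disjoint discs cutting $V_A$ into a ball, and likewise for $B$. We refer to them as $\alpha$- and $\beta$-curves respectively.

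The complement in $\Sigma$ of the $\alpha$-curves is planar, and any closed curve contained in it is homologous to a combination of $\alpha$-curves; the same holds for the $\beta$-curves. The matrix of algebraic intersections presents the finite group $H_1(Y)$, so $A\cup B$ is a basis of $H_1(\Sigma;\Q)$.

The graph $G=G(H)$ has vertex set $A\sqcup B$, and its perfect matchings are the \emph{generators} of $H$. Expanding the determinant of the intersection matrix shows that there are at least $|H_1(Y)|\ge 1$ generators. Hence strong diagrams are optimal. We write $\nb(S)$ for the set of neighbours of a set $S$ of vertices.

\begin{definition}
A diagram is \emph{elementary} if $|\nb(S)|>|S|$ for every non-empty proper subset $S$ of $A$ or of $B$.
\end{definition}

In this case $G$ is connected and, by Hall's theorem, each of its edges belongs to a generator. We can restrict to such diagrams thanks to the following result.

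\begin{lemma}[{\cite[Lemma~3.3]{GL}}]\label{lem:GL}
Suppose that $0<k<g$, and that some $k$ curves of $A$ are disjoint from some $g-k$ curves of $B$. Then isotopies and handleslides turn $H$ into a connected sum of diagrams of genus $k$ and $g-k$, with the same total number of generators as $H$.
\end{lemma}

\begin{corollary}\label{cor:elementary}
If $Y$ is irreducible, an optimal diagram of $Y$ of least genus is elementary.
\end{corollary}
\begin{proof}
Since $G$ has a perfect matching, $|\nb(S)|\ge|S|$ for all $S$. If equality holds for a non-empty proper subset of $A$ or $B$, then Lemma~\ref{lem:GL} applies. One of the two summands represents $S^3$ and the other represents $Y$. The number of generators is multiplicative, so the latter is an optimal diagram of smaller genus.
\end{proof}

A \emph{face} of $H$ is a component of the complement of the curves in $\Sigma$. We denote by $|F|$ the number of corners of the face $F$, counted with multiplicity; this is an even number.

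\begin{lemma}\label{lem:faces}
If $H$ is optimal and elementary, then every face is a disc with at least four corners, and
$$\sum_F\bigl(|F|-4\bigr)=8(g-1).$$
\end{lemma}
\begin{proof}
Each face is planar. If one had two ends, a curve separating them in the face would be non-separating in $\Sigma$, because the union of the curves of $H$ is connected. This curve would be disjoint from a basis of $H_1(\Sigma;\Q)$, which is absurd. So the faces are discs.

A bigon could be removed by an isotopy, deleting two edges of $G$. As these belong to generators, this would contradict optimality. Finally, if there are $e$ crossings, then there are $4e$ corners, and Euler's formula shows that there are $e+2-2g$ faces.
\end{proof}

The next lemma is the only other place where optimality is used.

\begin{lemma}\label{lem:rectangle}
Let $H$ be optimal, and let $F$ be a rectangular face whose sides lie on four different curves $\alpha_1,\alpha_2,\beta_1,\beta_2$. Then the graph obtained from $G$ by deleting these four vertices has no perfect matching.
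\end{lemma}
\begin{proof}
Choose coordinates on a disc around $F$ in which $\alpha_1,\alpha_2$ are the lines $x=\mp1$ and $\beta_1,\beta_2$ are the lines $y=\mp1$. Remove two small round discs centred at $(\pm2,0)$, and identify their boundaries by the reflection $x\mapsto-x$. Call the resulting circle $\alpha_0$, and let $\beta_0$ be the closed curve given by the segment of the $x$-axis between the two discs. Adding $\alpha_0$ and $\beta_0$ introduces a cancelling pair of handles, so we get a diagram of $Y$ of genus $g+1$.

Now slide $\beta_1$ and $\beta_2$ over $\beta_0$. The new $\beta_1$ runs into the lowest point of the left circle and comes out of the lowest point of the right one, and $\beta_2$ does the same using the highest points. The graph of the new diagram $H'$ is obtained from $G$ by deleting the four corners of $F$ and adding the five edges
$$\alpha_0\beta_0,\quad \alpha_0\beta_1,\quad \alpha_0\beta_2,\quad \alpha_1\beta_0,\quad \alpha_2\beta_0 .$$
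The generators of $H'$ containing $\alpha_0\beta_0$ correspond to the generators of $H$ using no corner of $F$. Those containing $\alpha_0\beta_j$ and $\alpha_i\beta_0$, for $i,j\in\{1,2\}$, correspond to the generators of $H$ whose only corner of $F$ is the one on $\alpha_i$ and $\beta_j$. So $H'$ has as many generators as $H$, minus the number of those that use two corners of $F$. By optimality there are none of the latter, and this is the statement.
\end{proof}

\section{Tori and Dehn fillings}\label{sec:tori}

We collect here the facts from $3$-manifold topology that will be needed. Hyperbolic manifolds are complete and of finite volume, and cusped ones are identified with their compact cores. By a geodesic we mean a primitive, unoriented, closed one.

\begin{theorem}\label{thm:known}
Let $N$ be a compact orientable $3$-manifold whose boundary is a (possibly empty) union of tori.
\begin{enumerate}
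\item The number $v_3\|N\|$ is the total volume of the hyperbolic pieces in the geometric decomposition of $N$.
\item If $N'$ is obtained by filling some of the boundary tori, then $\|N'\|\le\|N\|$. The inequality is strict if $N$ is hyperbolic and at least one torus is filled.
\item If $N$ with some balls removed is a regular neighbourhood of a simple polyhedron with $c$ vertices, then $\|N\|\le c$.
\item The set of volumes of hyperbolic $3$-manifolds is well-ordered.
\item If $N$ is hyperbolic, there is $\delta>0$ with the following property. Given $\varepsilon>0$, after excluding finitely many slopes on each cusp, every closed filling of $N$ is hyperbolic, the cores of its solid tori are distinct geodesics shorter than $\varepsilon$, and no other geodesic is shorter than $\delta$.
\end{enumerate}
\end{theorem}

For (1) see \cite{Gromov,Soma}, and for (2), (4) and (5) see \cite[Ch.~5, 6]{Thurston}.\footnote{The strict inequality in (2) is usually stated for hyperbolic $N'$. In general, fill the same slopes with cone angle $2\pi/r$. For large $r$ this gives a hyperbolic orbifold of volume less than $\vol(N)$ \cite{NZ}, and a $d$-sheeted manifold cover of it maps properly to $N'$ with degree $d$.} Part (3) follows from (1) and \cite[Ch.~2]{Matveev}: the Matveev complexity of $N$ is at most $c$, it is additive under connected sums, it does not increase when cutting along incompressible tori, and a hyperbolic manifold of complexity $c$ has a triangulation (ideal, if there are cusps) with $c$ tetrahedra.

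\begin{definition}
A connected submanifold $R\subset Y$ is \emph{small} if the image of $\pi_1(R)$ in $\pi_1(Y)$ is abelian.
\end{definition}

Every torus in a rational homology sphere separates. If $R$ is one of its sides, the \emph{longitude} of $R$ is the unique slope on $\partial R$ which vanishes in $H_1(R;\Q)$.

\begin{lemma}\label{lem:torus}
Let $Y$ be hyperbolic.
\begin{enumerate}
\item Every torus in $Y$ has a small side.
\item Let $N\subset Y$ be a connected submanifold such that each complementary component is small and bounded by a single torus. Then $Y$ is homeomorphic to the Dehn filling of $N$ along the longitudes of these components.
\end{enumerate}
\end{lemma}
\begin{proof}
A torus $T\subset Y$ compresses into one of its sides $E$, along some slope $\mu$. Call $E'$ the other side. Then $E=(S^1\times D^2)\#Y_1$ for a closed manifold $Y_1$, and $Y=Y_1\#E'(\mu)$. Since $Y$ is irreducible, one of the following holds:
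\begin{itemize}
\item[(a)] $Y_1=S^3$. Then $E$ is a solid torus, and $\pi_1(E')$ surjects onto $\pi_1(Y)$.
\item[(b)] $E'(\mu)=S^3$. Then $E'$ is a knot exterior with meridian $\mu$, its group has trivial image in $\pi_1(Y)$, and $\pi_1(E)$ surjects onto $\pi_1(Y)$.
\end{itemize}
In both cases exactly one side is small, which proves (1).

For (2), we replace the complementary components by solid tori one at a time. In case (a) there is nothing to do. In case (b), filling $E$ along the longitude of $E'$ gives $Y_1\#S^3\cong Y$. Both before and after the replacement, the map from $\pi_1(E)=\mathbb{Z}*\pi_1(Y_1)$ to the group of the closed manifold is the projection onto $\pi_1(Y_1)$. Hence the other components remain small, and we can continue.
\end{proof}

\section{From matchings to tori}\label{sec:sets}

In this section and the next, $Y$ is hyperbolic and $H$ is an elementary optimal diagram of $Y$ of genus $g$. The sets defined below are the shores of the tight cuts of matching theory, and the way we contract them follows Lov\'asz's tight cut decomposition \cite{Lovasz}.

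\begin{definition}
A set of curves $X\subset A\sqcup B$ is an \emph{$\alpha$-set} if
$$|X\cap A|=|X\cap B|+1\qquad\text{and}\qquad \nb(X\cap B)\subset X .$$
We define \emph{$\beta$-sets} by exchanging the roles of $A$ and $B$.
\end{definition}

A single $\alpha$-curve is an $\alpha$-set, and the complement of an $\alpha$-set is a $\beta$-set. Everything we say about $\alpha$-sets has a counterpart for $\beta$-sets.

\begin{lemma}\label{lem:set}
An $\alpha$-set $X$ induces a connected subgraph of $G$. For every $\alpha\in X\cap A$, the subgraph induced by $X\setminus\{\alpha\}$ has a perfect matching.
\end{lemma}
\begin{proof}
Every non-empty $S\subset X\cap B$ is a proper subset of $B$, so it has more than $|S|$ neighbours, all of them in $X$. The second claim follows from Hall's theorem. Moreover, each component of the subgraph induced by $X$ has more $\alpha$-curves than $\beta$-curves, so there is only one component.
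\end{proof}

Given an $\alpha$-set $X$, cut $V_A$ along the discs bounded by the curves of $A\setminus X$, and attach the thickened discs of $V_B$ bounded by the curves of $X\cap B$. We call the resulting submanifold $Y(X)$. Its boundary is obtained by compressing $\Sigma$ along
$$(A\setminus X)\cup(X\cap B).$$
These are $g-1$ disjoint curves, independent in $H_1(\Sigma;\Q)$, so $\partial Y(X)$ is a torus. The other side of this torus is $Y(X^c)$, where $X^c$ is the complementary $\beta$-set.

We say that $X$ is \emph{small} if $Y(X)$ is. A single curve is small, since it gives a solid torus. By Lemma~\ref{lem:torus}, one of $X$ and $X^c$ is always small.
\bigskip

Fix a partition of $A\sqcup B$ into small $\alpha$-sets and small $\beta$-sets \emph{with as few parts as possible}. Denote by $\cA$ and $\cB$ the collections of parts of the two kinds. As $|A|=|B|$, we have $|\cA|=|\cB|\le g$.

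A crossing is \emph{external} if its two curves belong to different parts. By definition, an external crossing always involves an $\alpha$-curve from a part in $\cA$ and a $\beta$-curve from a part in $\cB$. The $\beta$-curves of the parts in $\cA$ and the $\alpha$-curves of the parts in $\cB$ will be called \emph{inner}. Inner curves have no external crossings, and they are pairwise disjoint.

\begin{definition}
A face is \emph{heavy} if it has sides in at least two different parts of $\cA$, and in at least two different parts of $\cB$.
\end{definition}

\begin{proposition}\label{prop:heavy}
No rectangle is heavy. The heavy faces have at most $24(g-1)$ corners in total.
\end{proposition}
\begin{proof}
Suppose that $F$ is a heavy rectangle. Its four corners are external, so its sides lie on curves $\alpha_i\in X_i$ and $\beta_i\in Z_i$, for $i=1,2$, where $X_1,X_2\in\cA$ and $Z_1,Z_2\in\cB$ are four different parts. Let $\overline G$ be the bipartite graph on $\cA\sqcup\cB$ whose edges are the external crossings.

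Assume first that $\overline G\setminus\{X_1,X_2,Z_1,Z_2\}$ has a perfect matching. Its edges, together with the sides of $F$, single out one $\alpha$-curve in each part of $\cA$ and one $\beta$-curve in each part of $\cB$. By Lemma~\ref{lem:set} we can match the remaining curves within each part. This gives a perfect matching of $G\setminus\{\alpha_1,\alpha_2,\beta_1,\beta_2\}$, contradicting Lemma~\ref{lem:rectangle}.

By Hall's theorem, there is then a non-empty set $\cS\subset\cB\setminus\{Z_1,Z_2\}$ whose set of neighbours $\nb(\cS)$ in $\overline G$ satisfies
\begin{equation}\label{eqn:hall}
|\nb(\cS)\setminus\{X_1,X_2\}|\le|\cS|-1 .
\end{equation}
Let $W$ be the union of the parts in $\cS\cup\nb(\cS)$. Every neighbour in $G$ of a $\beta$-curve of $W$ lies in $W$, and
$$|W\cap A|-|W\cap B|=|\nb(\cS)|-|\cS|\le1 .$$
On the other hand, $W\cap B$ is a non-empty proper subset of $B$, so the left-hand side is at least $1$ because $H$ is elementary. Hence $W$ is an $\alpha$-set, and \eqref{eqn:hall} forces $X_1,X_2\in\nb(\cS)$.

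Thus $W$ contains the two parts $X_1$ and $X_2$, while $W^c$ contains $Z_1$ and $Z_2$. One of $W$ and $W^c$ is small. Merging all of its parts into one contradicts the choice of the partition.

It follows that every heavy face has $|F|\ge6$, that is, $|F|\le3(|F|-4)$. The second claim is now a consequence of Lemma~\ref{lem:faces}.
\end{proof}

\section{The Filling theorem}\label{sec:filling}

We can now prove Theorem~\ref{thm:intro}. It will follow from the next lemma, which replaces $H$ by a generalised Heegaard diagram whose crossings all come from heavy faces.

\begin{lemma}\label{lem:polyhedron}
There is a closed connected surface $\overline\Sigma\subset Y$ of genus at most $g$, and a finite family of disjoint properly embedded discs on each of its two sides, such that:
\begin{enumerate}
\item the boundaries of the two families meet transversally, in at most $24(g-1)$ points;
\item if $K$ is the union of $\overline\Sigma$ and all the discs, then each component of the exterior of $K$ is small and bounded by a single sphere or torus, and at most $2g$ of them are bounded by tori.
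\end{enumerate}
\end{lemma}

We postpone its proof, and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By Corollary~\ref{cor:elementary}, $Y$ has an elementary optimal diagram of genus at most $g$, to which we apply Lemma~\ref{lem:polyhedron}. A small component bounded by a sphere is a ball, since $Y$ is irreducible and $\pi_1(Y)$ is not abelian. Let $N$ be the union of these balls and a regular neighbourhood of $K$. Then $N$ is bounded by at most $2g$ tori, and $Y$ is a Dehn filling of $N$ by Lemma~\ref{lem:torus}.

The polyhedron $K$ is simple, and its vertices are the points where the boundaries of two discs cross. So Theorem~\ref{thm:known} gives
$$\vol(Y)=v_3\|Y\|\le v_3\|N\|\le24\,v_3\,(g-1).$$

It remains to see that there are finitely many possibilities for $N$. This manifold is obtained from $\overline\Sigma\times[0,1]$ by attaching $2$-handles along two multicurves, one on each side, and capping off all boundary spheres. It does not change if we discard inessential curves, and keep only one curve from each isotopy class in either multicurve. We are then left with at most $6g$ curves, having at most $24(g-1)$ crossings, on a surface of genus at most $g$. There are finitely many such configurations up to homeomorphism.
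\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:polyhedron}]
We start by building two subsurfaces of $\Sigma$. For each part $X$, let $U_X$ be a neighbourhood of width $\epsilon$ of the union of its curves; this is connected by Lemma~\ref{lem:set}. The $U_X$ with $X\in\cA$ are pairwise disjoint, and so are the $U_Z$ with $Z\in\cB$. The boundaries of these two families cross exactly once near each external corner of each face, and nowhere else.

Let $F$ be a face which has an external corner but is not heavy. Up to symmetry, we can assume that only one part $X\in\cA$ contains sides of $F$. The other sides of $F$ form runs of consecutive sides, each run lying in a single part $Z\in\cB$. For each run, take the two points where $\partial U_X$ crosses it, close to its ends. Join them by an arc in $F$ parallel to the run, staying within distance $\epsilon/2$ of it. These arcs cut thin strips off $F$, and we add all of $F$ except these strips to $U_X$.

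After this change, the boundary of the enlarged surface meets $F$ only in the new arcs. These lie in the interior of the surfaces $U_Z$, so all the crossings in $F$ have disappeared. The enlarged surface is still disjoint from those of the other parts of $\cA$, since these do not enter $F$.

We do this once for each such face, enlarging either a surface of $\cA$ or a surface of $\cB$. Call the resulting connected surfaces $P_X$, for $X\in\cA$, and $Q_Z$, for $Z\in\cB$, and let $P$ and $Q$ be their disjoint unions. By construction:
\begin{itemize}
\item $P_X$ contains the curves of $X$ in its interior, and is disjoint from all other $\alpha$-curves; the same holds for $Q_Z$ and the $\beta$-curves;
\item $\partial P\cup\partial Q$ is disjoint from the inner curves;
\item $\partial P$ and $\partial Q$ cross only at external corners of heavy faces, once at each.
\end{itemize}

As $\partial P$ misses the $\alpha$-curves, its components bound disjoint discs in $V_A$ which miss the discs bounded by $A$. Similarly, the components of $\partial Q$ bound discs in $V_B$. These are our two families. We let $\overline\Sigma$ be the result of compressing $\Sigma$ along the discs bounded by the inner curves. Since the inner curves are disjoint and independent in homology, $\overline\Sigma$ is connected and has genus at most $g$. Part (1) follows from Proposition~\ref{prop:heavy}.
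\bigskip

To prove (2), it suffices by symmetry to consider the side of $\overline\Sigma$ containing the discs bounded by $\partial P$. Cut $V_A$ along these discs and along those of the inner $\alpha$-curves. This gives one handlebody for each component $C$ of $\Sigma$ cut along $\partial P$ and the inner $\alpha$-curves; its boundary is the closed surface $\widehat C$ obtained by capping off $C$. The components of the exterior of $K$ on this side are obtained from these handlebodies by attaching $2$-handles along the inner $\beta$-curves.

If $C$ is not one of the $P_X$, then its interior misses all the $\alpha$-curves and all the inner $\beta$-curves. So $C$ is planar, and the corresponding component is a ball.

Suppose instead that $C=P_X$, and write $r=|X\cap B|$. Cutting $P_X$ along its $r+1$ $\alpha$-curves leaves a planar surface, so $\widehat C$ has genus at most $r+1$. The $r$ curves of $X\cap B$ are independent in $H_1(\widehat C;\Q)$. Indeed, the components of $\partial P_X$ are homologous in $\Sigma$ to combinations of $\alpha$-curves, so a relation in $\widehat C$ would give a non-trivial relation among the elements of the basis $A\cup B$. Hence attaching the $r$ handles produces a manifold $R$ whose boundary is connected and has genus at most one.

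The group $\pi_1(R)$ is generated by loops in $P_X$. As $P_X$ misses the curves of $A\setminus X$, it can be pushed into $Y(X)$, which is small. So $R$ is small too. Finally, there is at most one torus for each part, and $|\cA|+|\cB|\le2g$.
\end{proof}

\section{Counting short geodesics}\label{sec:short}

The manifolds in $\cN_g$ need not be hyperbolic. The bound on their number of boundary tori can still be turned into a geometric statement.

\begin{theorem}\label{thm:short}
For each $g$ there is $\varepsilon_g>0$ such that a hyperbolic rational homology sphere with an optimal diagram of genus at most $g$ has at most $2g$ geodesics shorter than $\varepsilon_g$.
\end{theorem}

The proof relies on the following lemma.

\begin{lemma}\label{lem:model}
Let $N$ be a compact orientable $3$-manifold bounded by at most $m$ tori, and let $(Y_k)$ be a sequence of hyperbolic rational homology spheres, each a Dehn filling of $N$. Then a subsequence consists of fillings of one hyperbolic manifold with at most $m$ cusps, along slopes which are pairwise distinct on each cusp.
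\end{lemma}
\begin{proof}
Call a hyperbolic manifold $M$ a \emph{model} if some subsequence consists of fillings of $M$ whose slopes are independent of $k$ on all but at most $m$ cusps. We claim that if a subsequence consists of fillings of a manifold $N'$ bounded by at most $m$ tori, then there is a model $M$ with $\|M\|\le\|N'\|$.

Each $Y_k$ is irreducible, so it is a filling of one of the prime summands of $N'$. Passing to a subsequence, we can assume that $N'$ is prime, and hence irreducible. Its JSJ tori separate $Y_k$, so the dual graph of the decomposition is a tree. Orient each edge away from a side that is small in $Y_k$, using Lemma~\ref{lem:torus}. A sink of the tree gives a piece $M$ all of whose complementary components in $Y_k$ are small, and we can assume that $M$ does not depend on $k$.

By Lemma~\ref{lem:torus}, $Y_k$ is the filling of $M$ along the longitudes of these components. Seifert manifolds have no hyperbolic fillings, so $M$ is hyperbolic. A complementary component containing none of the solid tori attached to $N'$ is independent of $k$, and so is its longitude. This leaves at most $m$ cusps, and the claim follows.

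In particular models exist, and by Theorem~\ref{thm:known} we can choose one, $M$, of least volume. Pass to a subsequence whose slopes on each cusp of $M$ are either all equal or pairwise distinct. If some cusp is of the first kind, filling all such cusps gives a manifold $N'$ bounded by at most $m$ tori, with $\|N'\|<\|M\|$. The claim then yields a model of smaller volume, which is impossible. So all the cusps are of the second kind, and there are at most $m$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We may assume $g\ge2$, as hyperbolic manifolds have no diagrams of lower genus. If the statement fails, there is a sequence $(Y_k)$ as in the theorem such that $Y_k$ has $2g+1$ geodesics shorter than $1/k$. By Theorem~\ref{thm:intro}, we can assume that they are all fillings of the same $N\in\cN_g$. By Lemma~\ref{lem:model} and Theorem~\ref{thm:known}(5), there is $\delta>0$ such that infinitely many of the $Y_k$ have at most $2g$ geodesics shorter than $\delta$. This is a contradiction.
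\end{proof}

\section{Alternating links}\label{sec:links}

Let $D\subset S^2$ be the $1$-skeleton of a right-angled ideal hyperbolic polyhedron $\Pi$ with $n$ vertices. This is a $4$-valent graph with $n+2$ faces, which we colour black and white in chequerboard fashion. Its \emph{black graph} has the black faces as vertices, and an edge for each vertex of $D$.

\begin{definition}
An alternating link is \emph{built on $\Pi$} if it has a connected alternating diagram obtained by replacing each vertex $c$ of $D$ with a rational tangle diagram.
\end{definition}

The black graph of such a link $L$ is obtained from that of $D$ by replacing each edge $c$ with a two-terminal network. Let $p_c$ be the number of spanning trees of this network, and $q_c$ the same number after the terminals are identified. For a twist region with $k$ crossings, $\{p_c,q_c\}=\{k,1\}$. The determinant of a connected alternating diagram is the number of spanning trees of its black graph \cite[Ch.~13]{BZ}. Hence the branched double cover $Y_L$ satisfies
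\begin{equation}\label{eqn:det}
|H_1(Y_L)|=\sum_T\ \prod_{c\in T}p_c\prod_{c\notin T}q_c ,
\end{equation}
where $T$ ranges over the spanning trees of the black graph of $D$.

We will use the following decomposition of $Y_L$. Remove from $S^3$ a ball around each tangle. The projection sphere cuts the rest into two copies of $\Pi$, truncated at the vertices, and these lift to four copies $\Pi_0,\Pi_b,\Pi_w,\Pi_1$. The black faces join $\Pi_0$ to $\Pi_b$ and $\Pi_w$ to $\Pi_1$, while the white ones join $\Pi_0$ to $\Pi_w$ and $\Pi_b$ to $\Pi_1$. As $\Pi$ is right-angled, the union of the four copies is a hyperbolic manifold $M_\Pi$ with $n$ cusps, which does not depend on $L$.

The ball at $c$ lifts to a solid torus $V_c$, whose boundary is tiled by four squares, one from each copy of $\Pi$. So $Y_L$ is a Dehn filling of $M_\Pi$. The black sides of the squares form two parallel curves on $\partial V_c$, and so do the white sides. The meridian of $V_c$ has intersection number $p_c$ with the black curves and $q_c$ with the white ones. Indeed, these intersection numbers are the determinants of the two closures of the tangle.

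The next result is a variant of Greene's construction \cite{Greene}, using one handle for each tangle.

\begin{proposition}\label{prop:upper}
The manifold $Y_L$ has a strong diagram of genus $n$.
\end{proposition}
\begin{proof}
The ball $\Pi_1$ meets each $V_c$ in a square, so $V_B=\Pi_1\cup\bigcup_cV_c$ is a handlebody of genus $n$. Its complement is $V_A=\Pi_0\cup\Pi_b\cup\Pi_w$. The $n+2$ faces of $\Pi_0$, pushed slightly into $\Pi_b$ and $\Pi_w$, are disjoint discs cutting $V_A$ into three balls. We omit two adjacent faces, one of each colour. The remaining $n$ discs cut $V_A$ into a single ball, and we take their boundaries as the $\alpha$-curves.

The complement of $\Pi_1$ in $\partial V_c$ is a square with two bands attached, one along its black sides and one along its white sides. Let $\beta_c$ be a meridian of $V_c$ running $p_c$ times along the first band and $q_c$ times along the second. It meets the curve of each black face at $c$ in $p_c$ points, the curve of each white face at $c$ in $q_c$ points, and no other $\alpha$-curve.

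A generator of this diagram thus consists of a bijection assigning to each vertex of $D$ an incident face which was not omitted, together with a choice of one of $p_c$ or $q_c$ points for each $c$. These bijections are the Kauffman states of $D$. They correspond to the spanning trees $T$ of the black graph, where $T$ is the set of vertices of $D$ assigned to black faces \cite[Ch.~2]{Kauffman}. So the number of generators is the right-hand side of \eqref{eqn:det}.
\end{proof}

\begin{theorem}\label{thm:polyhedral}
Let $\Pi$ be a right-angled ideal polyhedron with $n$ vertices. There is a constant $C$ such that, if $L$ is built on $\Pi$ and $p_c+q_c\ge C$ for all $c$, then $Y_L$ is a hyperbolic strong L-space and
$$\frac n2\le\sg(Y_L)\le n .$$
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. Let $g$ be the largest integer with $2g<n$. If $C$ is large, the filling slopes on $M_\Pi$ avoid any given finite set. So by Theorem~\ref{thm:known}(5) we can ensure that $Y_L$ is hyperbolic and has $n$ geodesics shorter than $\varepsilon_g$. By Theorem~\ref{thm:short}, it has no optimal diagram of genus at most $g$.
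\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The projection of the closure of $(\sigma_1\sigma_2^{-1})^m$ is the $1$-skeleton of the $m$-gonal antiprism. For $m\ge3$ this is a right-angled ideal polyhedron \cite[Sec.~6.8]{Thurston}, and it has $2m$ vertices. The closure $L$ of $(\sigma_1^k\sigma_2^{-k})^m$ is built on it, with $p_c+q_c=k+1$ for all $c$, so Theorem~\ref{thm:polyhedral} applies when $k$ is large.

A closed $3$-braid has a $3$-bridge sphere, which lifts to a Heegaard surface of genus two. As $Y_L$ is hyperbolic, its Heegaard genus is exactly two.
\end{proof}

The threshold for $k$ in Theorem~\ref{thm:gap} is not explicit. The volume bound provides explicit examples, at the cost of a worse constant.

\begin{example}
For $m\ge4$, the branched double cover of the closure of $(\sigma_1\sigma_2^{-1})^m$ is the hyperbolic Fibonacci manifold $\Phi_m$, and it has Heegaard genus two \cite{VM2}. It is also the $m$-fold cyclic branched cover of the figure eight knot, and $\vol(\Phi_m)/m$ tends to the volume $2v_3$ of the complement of this knot \cite{VM1}. Theorem~\ref{thm:intro} and Proposition~\ref{prop:upper} give
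$$\Bigl(\frac1{12}-o(1)\Bigr)m\le\sg(\Phi_m)\le2m .$$
In particular, the linear dependence on $g$ in the volume bound of Theorem~\ref{thm:intro} cannot be improved.
\end{example}

We conclude with two problems. The first is to remove the factor of two in Theorem~\ref{thm:polyhedral}. Our lower bound holds for all optimal diagrams and never uses the signs of the crossings, which are very constrained in a strong diagram, so there may be room to improve it. The second is to decide whether the members of $\cN_g$ that arise from strong diagrams can always be chosen to be branched double covers, as the manifolds $M_\Pi$ are. This would be a natural step towards the main question of \cite{GL} in the hyperbolic case.

\end{document}
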